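\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\C}{\mathcal{C}}
\renewcommand{\S}{\mathbf{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Skew loops and saddle surfaces]{Skew loops, double points,\\ and saddle surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a nonpositively curved graph over a simply connected plane domain contains no skew loops, or closed curves without parallel tangent lines, provided that its Gauss map is one-to-one. In particular, every point of negative curvature has a neighborhood free of skew loops, and there is an infinite dimensional family of complete negatively curved surfaces without them. So the characterization of quadrics by Ghomi and Solomon has no counterpart in negative curvature, which answers a question going back to their work. More generally, we obtain the sharp inequality $\cP\geq\cD+\max\{1,2|\cR|\}$ for a closed curve on such a graph with $\cP$ pairs of parallel tangent lines, $\cD$ transversal double points, and rotation number $\cR$. The proof combines surgery on the tantrix with Bennequin's inequality.
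\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A closed curve in $\R^3$ is a \emph{skew loop} if no two of its tangent lines are parallel. The first examples are due to Segre \cite{segre}, who also showed that there are none on a sphere. Ghomi and Solomon \cite{gs} found a converse: a connected $\C^2$ surface with a point of positive curvature is free of $\C^2$ skew loops if, and only if, it lies on a quadric. They asked what happens when the curvature is nowhere positive. Tabachnikov \cite{tab} showed that negatively curved quadrics and developable disks carry no skew loops; see also \cite{ghomi:bundle,ss}. There remained the question of whether the converse persists: \emph{must a negatively curved surface which is not a quadric contain a skew loop?} Solomon \cite{sol1,sol2} obtained an affirmative answer for a class of tubes with convex cross sections. Here we show that in general the answer is negative, for a topological reason which has nothing to do with quadrics.

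Let us call a surface in $\R^3$ a \emph{univalent saddle} if it is the graph of a $\C^2$ function $f$ over a simply connected domain $\Omega\subset\R^2$, its Gauss curvature is nonpositive, and its Gauss map is one-to-one. The last two conditions mean that $\det\Hess f\leq0$ and $\nabla f$ is injective. All closed curves in this paper are regular and $\C^2$, and they may intersect themselves.

\begin{thm}\label{thm:skew}
A univalent saddle contains no skew loops.
\end{thm}

Neither simple connectivity nor injectivity of the Gauss map may be omitted here, even when the curvature is strictly negative (Section \ref{sec:examples}). Since a skew loop is never tangent to itself, Theorem \ref{thm:skew} is a special case of the following estimate.

\begin{thm}[The Main Result]\label{thm:main}
Let $\Gamma$ be a closed curve on a univalent saddle, all of whose self-intersections are transversal. Let $\cP$ be the number of pairs of distinct parameters where the tangent lines of $\Gamma$ are parallel, $\cD$ be the number of pairs where $\Gamma$ meets itself, and $\cR$ be the rotation number of the projection of $\Gamma$ into $\Omega$. Then
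\begin{equation}\label{eq:main}
\cP\geq\cD+\max\{1,2|\cR|\}.
\end{equation}
In particular $\cP\geq2$.
\end{thm}

For each even value of $\cD$ there is a curve which attains equality in \eqref{eq:main}. Theorem \ref{thm:skew} completes the local picture at all points where the curvature does not vanish, and it also yields many complete examples:

\begin{cor}\label{cor:main}
\mbox{}
\begin{enumerate}
\item Let $p$ be a point of nonzero curvature on a $\C^2$ surface. Then every neighborhood of $p$ contains a skew loop if, and only if, the curvature at $p$ is positive and no neighborhood of $p$ lies on a quadric.
\item If $f_{xx}>0>f_{yy}$ on a convex domain, then the graph of $f$ contains no skew loops.
\item For any $\C^2$ function $u\colon\R\to\R$, the complete negatively curved surface $z=xy+u(x)$ contains no skew loops.
\end{enumerate}
\end{cor}

\begin{proof}
If the curvature at $p$ is negative, then a small neighborhood of $p$ is a univalent saddle, by the inverse function theorem. If it is positive, then (1) is the theorem of \cite{gs} quoted above, applied to the connected neighborhoods of $p$. In (2) we have $\det\Hess f<0$. Further, the Jacobian of $(f_x,-f_y)$ has positive definite symmetric part, so this map is injective on a convex domain. In (3) the gradient $(y+u'(x),x)$ is injective, and its Jacobian determinant is $-1$.
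\end{proof}

Thus there are no skew loops on the surface $z=\cosh x-\cosh y$, on Cayley's ruled cubic $z=xy+x^3$, or on any $\C^2$-small perturbation of a hyperbolic paraboloid.

The plan for proving Theorem \ref{thm:main} comes from Ghomi's work \cite{ghomi:tiv} on the inequality $2(\cP+\mathcal I)+\mathcal V\geq6$, where $\mathcal I$ and $\mathcal V$ count the zeros of curvature and torsion of a closed space curve. There parallel tangent lines are treated as double points and antipodal pairs of the tantrix. The double points are removed by surgery, at a bounded cost for each, and the resulting simple curve is contracted by curve shortening. We follow this scheme, but measure the cost in Euler characteristic instead of inflections. Since only the disks swept out by the contracting curves matter to us, the Schoenflies theorem takes the place of the flow.

In Section \ref{sec:link} we associate a Legendrian link to the plane projection of $\Gamma$, and use Bennequin's inequality to bound the complexity of this link from below by $\cD+|\cR|$. In Section \ref{sec:tantrix} we show that the same link may be drawn over the tantrix of $\Gamma$ and its antipodal image. This is where the sign of the curvature enters. Surgery on the tantrix then gives an upper bound in terms of $\cP$ (Section \ref{sec:surgery}). The two bounds are compared in Section \ref{sec:proof}, and examples follow in Section \ref{sec:examples}.

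The lifts of plane curves which we use are familiar from the work of Arnold \cite{arnold} and from A'Campo's theory of divides \cite{acampo}; see also \cite{kawamura}. In particular, the identity \eqref{eq:tblk} below is a form of Arnold's relation $J^+-J^-=\cD$. Linking numbers of lifted curves have also been used recently to find antipodal points on flat tori in $\S^3$ \cite{clifford}. What seems to be new here is the second picture of the link, over the tantrix, together with the choice of contact embedding which makes that picture planar.

\begin{note}
We do not classify all nonpositively curved surfaces without skew loops. The examples in Section \ref{sec:examples} show that the answer does not depend only on the topology of the surface and the sign of its curvature. Some remaining questions are listed in Note \ref{note:open}.
\end{note}

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic terminology}
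We identify $\R^2$ with $\CC$ by $w=x+iy$, and set $\S^1:=\R/2\pi\Z$. A \emph{pair} of parameters is always unordered and consists of distinct points. Until the end of Section \ref{sec:proof}, $f\colon\Omega\to\R$ defines a univalent saddle, and
$$
\Gamma=(\gamma,f\circ\gamma)\colon\S^1\to\R^3
$$
is a curve as in Theorem \ref{thm:main}. So $\gamma$ is a regular closed plane curve with transversal self-intersections, and it follows by compactness that $\cD$ is finite. Write $\gamma'=|\gamma'|e^{i\theta}$, where $\theta\colon\S^1\to\S^1$ has degree $\cR$. The \emph{tantrix} of $\Gamma$ is $T:=\Gamma'/|\Gamma'|$. Let $\cP^+$ and $\cP^-$ be the numbers of pairs $\{s,t\}$ with $T(s)=T(t)$ and $T(s)=-T(t)$ respectively. Then $\cP=\cP^++\cP^-$.

Two links in $\S^3=\R^3\cup\{\infty\}$ are \emph{equivalent} if a homeomorphism of $\S^3$, which may reverse orientation, carries one to the other component by component. For smooth or polygonal links, the genus $g$ of each component and the absolute values of the linking numbers $\lk$ depend only on the equivalence class \cite{moise:knots}. So these are defined for every link which is equivalent to a polygonal one.

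\subsection{Legendrian knots}
A contact form $\omega$ orients a $3$-manifold by $\omega\wedge d\omega$, and contact embeddings preserve these orientations. A knot is \emph{Legendrian} if it is tangent to the contact planes. Let $L$ be a smooth oriented Legendrian knot in the standard contact sphere $\S^3$. Push $L$ off itself along a vector field which lies in the contact planes and is transversal to $L$. The linking number of the resulting curve with $L$ is the \emph{Thurston--Bennequin number} $\tb(L)$. The degree of $L'$ with respect to a global trivialization of the contact planes is denoted by $\rot(L)$. We need three standard facts, which may all be found in \cite{geiges}.

\begin{enumerate}
\item[(i)] Any two Legendrian knots in cooriented contact $3$-manifolds have neighborhoods which are related by a contactomorphism taking one knot to the other.
\item[(ii)] There is a Legendrian unknot in $\S^3$ with $\tb=-2$ and $|\rot|=1$, namely a stabilization of the standard one.
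\item[(iii)] (Bennequin \cite{bennequin}) Every Legendrian knot $L\subset\S^3$ satisfies
\begin{equation}\label{eq:bennequin}
\tb(L)+|\rot(L)|\leq2g(L)-1.
\end{equation}
\end{enumerate}

\subsection{The Gauss map}
The hypotheses on the surface will be used only through the next observation.

\begin{lem}\label{lem:gauss}
There is a closed round disk $B\subset\CC$ centered at $0$ which contains $\gamma(\S^1)$ in its interior, and a homeomorphism $h\colon B\to B$ which fixes $\partial B$ pointwise, such that
$$
\overline{h(\gamma(s))}=\nabla f(\gamma(s))
$$
for all $s\in\S^1$.
\end{lem}

\begin{proof}
By invariance of domain, $\nabla f$ is an open embedding of $\Omega$. Since $\Omega$ is connected, $\nabla f$ either preserves orientation everywhere or reverses it everywhere. Its Jacobian determinant cannot vanish identically, for then its image would have measure zero. So the determinant is negative somewhere, and $h:=\overline{\nabla f}$ preserves orientation.

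As $\Omega$ is simply connected, it contains a closed topological disk $\Delta$ which contains $\gamma(\S^1)$. Choose $B$ so that $\Delta$ and $h(\Delta)$ lie in its interior. By the Schoenflies theorem, the closures of $B-\Delta$ and $B-h(\Delta)$ are annuli. The maps $h|_{\partial\Delta}$ and $\mathrm{id}_{\partial B}$ are compatible with the orientations of these annuli, and so extend to a homeomorphism between them. Together with $h|_\Delta$, this gives the desired map.
\end{proof}

\section{The Link of a Plane Curve}\label{sec:link}

Let $\rho$ be the radius of $B$, and consider the solid torus $W:=B\times\S^1$ with coordinates $(w,\varphi)$ and contact form
$$
\omega:=\cos\varphi\,dy-\sin\varphi\,dx.
$$
The contact planes are spanned by $\partial_\varphi$ and $v:=\cos\varphi\,\partial_x+\sin\varphi\,\partial_y$. The contact orientation of $W$ is given by
\begin{equation}\label{eq:orientation}
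\omega\wedge d\omega=-\,dx\wedge dy\wedge d\varphi.
\end{equation}
The core $C(\varphi):=(0,\varphi)$ is Legendrian. We are going to place $W$ in $\S^3$ in a way which is adapted to the longitude
$$
\lambda(\varphi):=(\rho e^{-i\varphi},\varphi).
$$

\begin{lem}\label{lem:embed}
There is a contact embedding $E\colon W\to\S^3$ such that $E(C)$ is unknotted, $|\rot(E(C))|=1$, and $\lk(E(C),E(\lambda))=0$.
\end{lem}

\begin{proof}
By (i) and (ii), there is a contact embedding of a neighborhood of $C$ which takes $C$ to an unknot with $\tb=-2$ and $|\rot|=1$. The dilation $(w,\varphi)\mapsto(\epsilon w,\varphi)$ preserves the contact planes and fixes $C$. For small $\epsilon>0$ it maps $W$ into that neighborhood. Let $E$ be the composition of these two maps, and identify $W$ with $E(W)$.

Pushing $C$ along $v$ yields $\lambda_0(\varphi):=(\rho e^{i\varphi},\varphi)$. Thus $\lk(C,\lambda_0)=\tb(C)=-2$. The meridian $\mu(t):=(\rho e^{it},0)$ bounds the disk $B\times\{0\}$, which $C$ crosses once. By \eqref{eq:orientation} this crossing is negative, so $\lk(C,\mu)=-1$. On $\partial W$, the curve $\lambda$ is homologous to $\lambda_0-2\mu$. Hence $\lk(C,\lambda)=-2+2=0$.
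\end{proof}

From now on we regard $W$ as a subset of $\S^3$ by means of $E$. The curve $\gamma$ has two Legendrian lifts
$$
L(s):=\big(\gamma(s),\theta(s)\big),\qquad L^*(s):=\big(\gamma(s),\theta(s)+\pi\big).
$$
These are embedded and disjoint, because the self-intersections of $\gamma$ are transversal.

\begin{prop}\label{prop:lower}
$\cD+|\cR|\leq 2g(L)-1+|\lk(L,L^*)|$.
\end{prop}

\begin{proof}
A $\C^2$-small perturbation of $\gamma$ does not change $\cD$ or $\cR$. It moves $L\cup L^*$ by a $\C^1$-small amount, and so does not change the type of this link either. Thus we may assume that $\gamma$ is $\C^\infty$.

First we compute $\rot(L)$. The tangent vectors $L'=|\gamma'|v+\theta'\partial_\varphi$ and $C'=\partial_\varphi$ both have degree zero with respect to the frame $(v,\partial_\varphi)$. So $\rot(L)$ and $\rot(C)$ are the degrees along $L$ and $C$ of a single map $W\to\S^1$, namely the one which compares $v$ with a global trivialization of the contact planes. Since $L$ is homotopic in $W$ to $\cR$ times $C$,
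\begin{equation}\label{eq:rot}
|\rot(L)|=|\cR|.
\end{equation}

Next we show that
\begin{equation}\label{eq:tblk}
\tb(L)-\lk(L,L^*)=\cD.
\end{equation}
Set $A(\alpha,s):=(\gamma(s),\theta(s)+\alpha)$ and $L_\alpha:=A(\alpha,\cdot)$. The field $\partial_\varphi$ lies in the contact planes and is transversal to $L$. So $\tb(L)=\lk(L,L_\epsilon)$ for small $\epsilon>0$. Orient the annulus $A\colon[\epsilon,\pi]\times\S^1\to W$ by $(\partial_\alpha,\partial_s)$. Then its boundary is $L^*-L_\epsilon$, and therefore $\lk(L,L^*)-\tb(L)$ is the intersection number of $L$ with $A$.

We have $L(t)=A(\alpha,s)$ precisely when $\gamma(s)=\gamma(t)$ and $\theta(t)=\theta(s)+\alpha$, in which case $s\neq t$. Each of the $\cD$ pairs where $\gamma$ meets itself has exactly one ordering $(s,t)$ such that $\theta(t)-\theta(s)\in(0,\pi)$ modulo $2\pi$. Taking $\epsilon$ smaller than all these angles, we obtain exactly $\cD$ intersections. At each of them
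$$
dx\wedge dy\wedge d\varphi\,\big(L'(t),\partial_\alpha A,\partial_sA\big)
=\det\big(\gamma'(s),\gamma'(t)\big)=|\gamma'(s)|\,|\gamma'(t)|\sin\alpha>0.
$$
So every intersection is transversal, and is negative by \eqref{eq:orientation}. This proves \eqref{eq:tblk}. Substituting \eqref{eq:rot} and \eqref{eq:tblk} into \eqref{eq:bennequin} completes the proof.
\end{proof}

\section{Passage to the Tantrix}\label{sec:tantrix}

Here we find another picture of $L\cup L^*$. Define continuous functions $m,n\colon\S^1\to\R$ by
$$
m(s)+i\,n(s):=\nabla f(\gamma(s))\,e^{-i\theta(s)}.
$$
Then $m=\langle\nabla f(\gamma),e^{i\theta}\rangle$ is the slope of $\Gamma$, that is,
$$
T=\frac{(e^{i\theta},m)}{\sqrt{1+m^2}}.
$$
The correspondence $(e^{i\theta},m)/\sqrt{1+m^2}\mapsto e^{m+i\theta}$ is a homeomorphism from the unit sphere without its poles to $\CC-\{0\}$. It takes $T$ and $-T$ to the plane curves
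$$
\tau:=e^{m+i\theta},\qquad\tau^*:=-e^{-m+i\theta}
$$
respectively. Note that $\tau$ winds $\cR$ times about $0$. Now define curves in $\CC\times\R=\R^3$ by
$$
K:=(\tau,n),\qquad K^*:=(\tau^*,-n).
$$

\begin{prop}\label{prop:transfer}
There is a homeomorphism of $\S^3$ which maps $L(s)$ to $K(s)$, and $L^*(s)$ to $K^*(s)$, for all $s\in\S^1$.
\end{prop}

\begin{proof}
Define a smooth embedding $G\colon W\to\CC\times\R$ by
$$
G(w,\varphi):=\big(e^{a+i\varphi},b\big),\qquad\text{where}\quad a+ib:=\overline w\,e^{-i\varphi}.
$$
Then $G(C)$ and $G(\lambda)$ are concentric circles of radii $1$ and $e^\rho$ in the plane $\CC\times\{0\}$. So $G(C)$ is unknotted and $\lk(G(C),G(\lambda))=0$. By Lemma \ref{lem:embed}, $E$ has the same two properties. Consequently the closures of $\S^3-E(W)$ and $\S^3-G(W)$ are solid tori, with meridians $E(\lambda)$ and $G(\lambda)$ respectively. The map $G\circ E^{-1}$ is a homeomorphism between their boundaries which takes a meridian to a meridian. So it extends to a homeomorphism between these solid tori.

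On $E(W)$ we use the map
$$
G\circ(h\times\mathrm{id})\circ E^{-1},
$$
where $h$ is given by Lemma \ref{lem:gauss}. This is a homeomorphism onto $G(W)$. It agrees with $G\circ E^{-1}$ on the boundary, since $h$ fixes $\partial B$. Thus we obtain a homeomorphism of $\S^3$. It maps $L(s)$ to $G(h(\gamma(s)),\theta(s))$, which equals $K(s)$ because $\overline{h(\gamma)}=\nabla f(\gamma)$. Adding $\pi$ to $\theta$ reverses the signs of $a$, $b$, and $e^{i\varphi}$. So $L^*(s)$ is mapped to $K^*(s)$.
\end{proof}

\begin{note}
If the curvature were positive, then $\nabla f$ would preserve orientation, and $\overline w$ would have to be replaced by $w$ in the definition of $G$. The curve $\lambda_0$ would then take the place of $\lambda$. So we would need a Legendrian unknot with $\tb=0$, which \eqref{eq:bennequin} forbids. This is consistent with the existence of skew loops on positively curved surfaces.
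\end{note}

\section{Surgery on the Tantrix}\label{sec:surgery}

The tantrix may have singularities, tangencies, and points of high multiplicity. So we first check that it can be brought into general position without creating additional crossings.

\begin{lem}\label{lem:diagram}
Let $X$ be a finite disjoint union of circles, and $(\sigma,\eta)\colon X\to(\CC-\{0\})\times\R$ be a continuous injection. Suppose that $\sigma$ identifies only finitely many pairs of points of $X$. Then this link is equivalent to a polygonal link with a regular diagram in $\CC-\{0\}$ such that:
\begin{enumerate}
\item each of these pairs gives rise to at most one crossing, which is between the components containing the two points, and there are no other crossings;
\item the winding number of each component about $0$ is unchanged up to sign.
\end{enumerate}
\end{lem}

\begin{proof}
The set $\sigma(X)$ is a finite graph embedded in the plane. So some homeomorphism of $\CC$ makes it polygonal \cite[\S10]{moise:book}, and after a translation this homeomorphism fixes $0$. Applying it in the first factor of $\CC\times\R$, and reparametrizing $X$, we may assume that $\sigma$ is piecewise linear.

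We claim that $\eta$ may be replaced by any continuous function $\widetilde\eta$ which orders the points of each fiber of $\sigma$ in the same way. Over a small neighborhood $U$ of any given point of $\CC$, the link consists of finitely many strands, one for each point of the fiber, and each strand projects injectively. Extend the heights $\eta$ and $\widetilde\eta$ of each strand to continuous functions on $U$. Shrink $U$ so that the extensions of $\eta$ are strictly ordered, and so are those of $\widetilde\eta$. Linear interpolation now gives increasing homeomorphisms $\psi_w$ of $\R$, depending continuously on $w\in U$, which take the first set of heights to the second. Averaging these families with a partition of unity yields a homeomorphism $(w,z)\mapsto(w,\psi_w(z))$ of $\R^3$ which takes $(\sigma,\eta)$ to $(\sigma,\widetilde\eta)$, as claimed.

So we may assume that $\eta$ is piecewise linear, and is constant near each point of the given pairs. Center a small disk at each multiple point of $\sigma$. The strands over this disk lie in distinct horizontal planes. Thus each of them may be isotoped, within its own plane, to the chord which joins its end points. The projections of two of these chords meet at most once, and a further small perturbation removes any triple points. These changes take place away from $0$, and so do not affect the winding numbers.
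\end{proof}

Now we remove the double points of the tantrix. Each of them costs one unit of Euler characteristic, while each antipodal pair accounts for at most one unit of linking.

\begin{prop}\label{prop:upper}
If $\cP$ is finite, then
$$
2g(K)-1\leq\cP^+-\max\{1,|\cR|\},\qquad\text{and}\qquad|\lk(K,K^*)|\leq\cP^-.
$$
\end{prop}

\begin{proof}
By Proposition \ref{prop:transfer}, $K\cup K^*$ is embedded. Each of the curves $\tau$ and $\tau^*$ identifies exactly $\cP^+$ pairs of parameters. Further, there are exactly $2\cP^-$ ordered pairs $(s,t)$ with $\tau(s)=\tau^*(t)$. So Lemma \ref{lem:diagram} yields a diagram in which $K$ crosses itself $c\leq\cP^+$ times, and crosses $K^*$ at most $2\cP^-$ times. The linking number is half the sum of the signs of the latter crossings, which proves the second inequality.

For the first inequality, discard $K^*$. At each of the $c$ crossings of $K$, cut the diagram and rejoin the ends so as to respect the orientation and eliminate the crossing. This surgery produces $q\geq1$ disjoint simple closed curves in $\CC-\{0\}$. Each of them winds about $0$ at most once, and the sum of their winding numbers is $\pm\cR$. Hence $q\geq\max\{1,|\cR|\}$.

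As in Seifert's construction \cite{rolfsen}, span these curves by disks at different heights, and restore each crossing by a half-twisted band. We obtain a connected oriented surface bounded by $K$, with Euler characteristic $q-c$. So
$$
2g(K)-1\leq c-q\leq\cP^+-\max\{1,|\cR|\}.
$$
This completes the proof.
\end{proof}

\section{Proof of the Main Result}\label{sec:proof}

We may assume that $\cP$ is finite. By Proposition \ref{prop:transfer}, $g(L)=g(K)$ and $|\lk(L,L^*)|=|\lk(K,K^*)|$. So Propositions \ref{prop:lower} and \ref{prop:upper} yield
$$
\cD+|\cR|\leq2g(K)-1+|\lk(K,K^*)|\leq\cP^++\cP^--\max\{1,|\cR|\}.
$$
Since $|\cR|+\max\{1,|\cR|\}=\max\{1,2|\cR|\}$, this is \eqref{eq:main}.

If $\cR\neq0$, then \eqref{eq:main} gives $\cP\geq2$ at once. If $\cR=0$, then $\gamma$ is not simple, by Hopf's theorem on turning tangents. So $\cD\geq1$, and again $\cP\geq2$. This completes the proof of Theorem \ref{thm:main}, and hence that of Theorem \ref{thm:skew}.

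\section{Sharp Examples}\label{sec:examples}

\subsection{Equality in the main result}
Let $k$ be an odd positive integer, and $0<\epsilon<k^{-2}$. On the graph of $Q(x,y):=x^2-y^2$ consider the curve which lies over
$$
\gamma(t):=(\cos t,\epsilon\sin kt).
$$
The vector $\gamma'$ is parallel to the $y$-axis only at $t=0$ and $t=\pi$, where it points in opposite directions and turns counterclockwise. So $\cR=1$.

Suppose that $\gamma(s)\neq\gamma(t)$. Then the tangent lines at $s$ and $t$ are parallel precisely when $\gamma'(s)$ and $\gamma'(t)$ are both $Q$-orthogonal to $\gamma(s)-\gamma(t)$. This means that $(s,t)$ is a critical point of $F:=Q(\gamma(s)-\gamma(t))/4$, the function used in the study of quadrics in \cite{tab}. Each pair may be written uniquely as $\{\alpha+\beta,\alpha-\beta\}$ with $0\leq\alpha<\pi$ and $0<\beta<\pi$. Then
\begin{align*}
F&=\sin^2\alpha\,\sin^2\beta-\epsilon^2\cos^2k\alpha\,\sin^2k\beta,\\
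\partial_\alpha F&=\sin2\alpha\,\sin^2\beta+k\epsilon^2\sin2k\alpha\,\sin^2k\beta.
\end{align*}
The last term is at most $k^4\epsilon^2|\sin2\alpha|\sin^2\beta$ in absolute value. So $\partial_\alpha F=0$ exactly when $\alpha=0$ or $\alpha=\pi/2$.

If $\alpha=\pi/2$, then $\partial_\beta F=0$ only at $\beta=\pi/2$, which gives one pair of parallel tangent lines. If $\alpha=0$, then $\partial_\beta F=0$ exactly when $\sin2k\beta=0$. The $k$ solutions of $\cos k\beta=0$ give pairs of parallel tangent lines. The $k-1$ solutions of $\sin k\beta=0$ give all the self-intersections of $\gamma$, and these are transversal. Thus $\cD=k-1$ and $\cP=k+1$, and equality holds in \eqref{eq:main}.

\subsection{Injectivity of the Gauss map is needed}
Set $\delta:=1/10$ and $\nu(t):=(\cos t,\sin t)$. Let $p:=a\nu+a'\nu'$ be the oval with support function $a(t):=1-\delta\sin3t$. Then
$$
p'=r\nu',\qquad\text{where}\quad r(t):=1+8\delta\sin3t>0.
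$$
So the tangent lines of $p$ are parallel only at the pairs $\{t,t+\pi\}$. We have $p(t)=c(t)+\nu(t)$ and $p(t+\pi)=c(t)-\nu(t)$, where $|c|\leq3\delta$ and the first coordinate of $c$ is $-8\delta\sin^3t\cos t$. In particular $p$ lies in the strip $|y|<3/2$. On this strip let
$$
f:=\frac{x^3}{3}+\epsilon u,\qquad u:=6x^3y-xy^2-3xy,\qquad0<\epsilon\leq\frac1{27}.
$$
Then
$$
\det\Hess f=-4\epsilon x^2(1+18\epsilon y)-\epsilon^2(18x^2-2y-3)^2.
$$
The first term is negative when $x\neq0$, and the second is negative when $x=0$. So the graph of $f$ is a simply connected surface of negative curvature.

The curve over $p$ is a skew loop provided that the $\pi$-periodic function
\begin{align*}
S(t)&:=\big\langle\nabla f(p(t))-\nabla f(p(t+\pi)),\nu'(t)\big\rangle\\
&\phantom{:}=32\delta\sin^4t\,\cos^2t+\epsilon S_1(t)
\end{align*}
has no zeros. Here $S_1$ is the same expression with $u$ in place of $f$. The first term is positive except at $t=0$ and $t=\pi/2$ modulo $\pi$. Since $c(0)=(0,-3\delta)$ and $c(\pi/2)=(0,\delta)$, we find that
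$$
S_1(0)=6+12\delta>0,\qquad S_1(\pi/2)=6+4\delta>0.
$$
By compactness, $S>0$ everywhere once $\epsilon$ is small. Thus a negatively curved graph over a convex domain may contain a skew loop.

\subsection{Simple connectivity is needed}
Here we use the perturbation of asymmetric plane sections from \cite{gs}. With $p$ as above, define $f$ on $\R^2-\{0\}$ by $f(e^zp(t)):=z$. Then $\nabla f(e^zp(t))=e^{-z}\nu(t)/a(t)$, so $\nabla f$ is injective. The Hessian of $f$ is negative in the radial direction and positive along the level curves. So the graph has negative curvature.

Let $b(t):=1-\sin(3t)/(4\delta)$. Then $\int_0^{2\pi}rb\,dt=0$, and so $rb=\zeta'$ for some periodic function $\zeta$. The curve $(e^{\epsilon\zeta}p,\epsilon\zeta)$ lies on the graph of $f$. As $\epsilon\to0$, its projection converges to $p$ in the $\C^2$ sense, and its slope is $\epsilon(b+o(1))$. Thus, for small $\epsilon$, the projection has parallel tangent lines only at pairs close to $\{t,t+\pi\}$, where the tangent vectors point in opposite directions. The corresponding lines in $\R^3$ are parallel only if the two slopes add up to zero. But $b(t)+b(t+\pi)=2$. So this curve is a skew loop for all small $\epsilon>0$.

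\begin{note}\label{note:open}
We do not know whether Theorem \ref{thm:skew} extends to simply connected negatively curved surfaces which have no parallel tangent planes but are not graphs. Nor do we know whether a \emph{complete} simply connected surface of negative curvature can contain a skew loop. Finally, the cases of equality found above all have $\cR=1$, and it is possible that \eqref{eq:main} can be improved when $|\cR|\neq1$.
\end{note}

\end{document}
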